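\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PH}{\mathcal{P}(\mH)}
\newcommand{\QH}{\mathcal{Q}(\mH)}
\newcommand{\TG}{\mathsf{T}(\mH)}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\round}[1]{\lfloor #1 \rceil}
\newcommand{\defeq}{\triangleq}

\title{Graph Covers and the Fundamental Polytope:\\ A Proof by Rounding}
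\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to give a short proof of the theorem of Vontobel
and Koetter that underlies graph-cover decoding. The theorem says that the
pseudo-codewords coming from finite covers of a Tanner graph are exactly the
rational points of the fundamental polytope, that they are dense in this
polytope, and that they include all its vertices.

All three assertions follow from one operation: multiply a point of the
polytope by a suitable integer $M$ and round to the nearest integer vector. The
pigeonhole principle supplies $M$, which is also the degree of the cover. The
proof starts from the definitions and uses no theorem about polyhedra or about
systems of linear equations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Gallager's low-density parity-check codes~\cite{Gallager} are usually decoded
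by passing messages along the edges of a Tanner graph~\cite{Tanner,Wiberg}. A
finite cover of this graph has the same local structure as the graph itself,
and so the codewords of all finite covers have a bearing on the decoder.
Vontobel and Koetter~\cite{KV03,VK} described these codewords, averaged over the
copies of each bit, by means of the fundamental polytope. This is also the
polytope over which the linear programming (LP) decoder of Feldman, Wainwright,
and Karger~\cite{FWK} optimizes. The description, which is the main theorem
of~\cite{VK} (Proposition~10 there), thus ties iterative decoding to LP
decoding.

Later work carried the correspondence over to the fundamental
cone~\cite{KLVW}, to non-binary codes~\cite{FSBG}, and to general factor
graphs~\cite{Flanagan,RT,Vontobel}. The established route to the theorem has a
combinatorial part and a polyhedral part. The combinatorial part builds a cover
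from rational distributions on the local codewords. The polyhedral part shows
that a rational point has such distributions, that vertices are rational, and
that rational points are dense.

Here we keep the combinatorial part, in a compact form, and remove the need for
the polyhedral part. We take arbitrary \emph{real} distributions on the local
codewords, multiply them by an integer $M$, and round. If $M$ is chosen as in
Dirichlet's theorem on simultaneous approximation~\cite[Ch.~XI]{HW}, the
rounded numbers still agree from check to check and therefore describe an
$M$-cover. That such rounding preserves linear relations with small integer
coefficients is a classical idea, used for instance by Frank and
Tardos~\cite{FT}. Our contribution is the observation that one application of
it yields the whole theorem, including the statement about vertices.

After an example (Sec.~\ref{sec:example}) and some notation
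(Sec.~\ref{sec:notation}), we state the theorem in Sec.~\ref{sec:covers} and
the two lemmas behind it in Sec.~\ref{sec:rounding}. Sec.~\ref{sec:relation}
compares the argument with earlier ones, and Sec.~\ref{sec:conclusions}
concludes. The complete proof is in Appendix~\ref{sec:proofs}.

\subsection{Motivating Example}
\label{sec:example}

We borrow from~\cite{VK} the parity-check matrix
\[
  \mH=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},
\]
and look at the irrational point $\vomega=(w,w,w)$ with
$w=2-\sqrt2\approx0.586$. For each check, $\vomega$ is a convex combination of
binary words that satisfy that check:
\begin{align*}
  \text{checks 1 and 3:}\quad
    \vomega&=(1-w)\,(000)+w\,(111),\\
  \text{check 2:}\quad
    \vomega&=\bigl(1-\tfrac{3w}{2}\bigr)(000)
      +\tfrac w2\,(011)+\tfrac w2\,(101)+\tfrac w2\,(110).
\end{align*}
Let us multiply the coefficients by $M$, round them, and read the results as
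multiplicities.

For $M=5$ this goes wrong. The scaled coefficients are about $(2.07,2.93)$ and
$(0.61,1.46,1.46,1.46)$. Checks 1 and 3 receive five words with sum $(3,3,3)$,
but check 2 receives four words with sum $(2,2,2)$.

For $M=7$ the scaled coefficients are about $(2.90,4.10)$ and
$(0.85,2.05,2.05,2.05)$. All of them are close to integers, and we obtain the
lists
\begin{align*}
  \text{checks 1 and 3:}\quad &000,\ 000,\ 000,\ 111,\ 111,\ 111,\ 111,\\
  \text{check 2:}\quad        &000,\ 011,\ 011,\ 101,\ 101,\ 110,\ 110.
\end{align*}
Each list has seven words with sum $(4,4,4)$. Now take seven copies of every
check, one per word of its list, and seven copies of every bit, four of them
set to $1$. Along any edge of the Tanner graph, four check copies ask for a $1$
and three ask for a $0$, so they can be matched with the bit copies. The result
is a codeword in a $7$-cover with pseudo-codeword
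$(\frac47,\frac47,\frac47)$. We will see that a good $M$ always exists.

\subsection{Notation}
\label{sec:notation}

We write $[M]\defeq\{1,\ldots,M\}$, and $\conv$ stands for the convex hull.
Binary words are regarded as real vectors, and all sums are taken over $\R$.
Throughout, $\mH$ is an arbitrary binary matrix with columns indexed by
$\cI\defeq[n]$ and rows indexed by a non-empty finite set $\cJ$. The support of
row $j$ is $\cI_j$, and the words that satisfy check $j$ form the set
\[
  \cC_j\defeq\Bigl\{\vc\in\{0,1\}^n \Bigm|
     \textstyle\sum_{i\in\cI_j}c_i\text{ is even}\Bigr\}.
\]

By $\round{x}$ we denote the integer nearest to $x$, with ties rounded up.
Vectors are rounded entry by entry. Since $\round{x}$ is at least as close to
$x$ as $0$ is,
\begin{equation}
  0\le\round{x}\le 2x\qquad\text{for all }x\ge0.
  \label{eq:double}
\end{equation}

\section{Graph Covers and the Fundamental Polytope}
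\label{sec:covers}

The objects defined in this section are those of~\cite[Sec.~2]{VK}.

\begin{Definition}
The \emph{Tanner graph} $\TG$ has bit nodes $X_i$, $i\in\cI$, check nodes
$B_j$, $j\in\cJ$, and an edge between $B_j$ and $X_i$ whenever $i\in\cI_j$. An
\emph{$M$-cover} of $\TG$ has nodes $X_{i,m}$ and $B_{j,m}$, $m\in[M]$. It is
specified by one arbitrary permutation $\pi_{j,i}$ of $[M]$ for each edge of
$\TG$, the neighbors of $B_{j,m}$ being the nodes $X_{i,\pi_{j,i}(m)}$,
$i\in\cI_j$.\footnote{Up to the numbering of the copies, these are exactly the
graphs with an $M$-to-one map onto $\TG$ that is bijective on neighborhoods. As
in~\cite{VK}, a cover may be disconnected.}
\end{Definition}

\begin{Definition}
A \emph{codeword} in an $M$-cover is an assignment of bits $\tilde x_{i,m}$ to
the nodes $X_{i,m}$ such that
\begin{equation}
  \sum_{i\in\cI_j}\tilde x_{i,\pi_{j,i}(m)}\ \text{ is even}
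  \qquad\text{for all }j\in\cJ,\ m\in[M].
  \label{eq:checks}
\end{equation}
Its \emph{pseudo-codeword} is the vector with entries
$\frac1M\sum_{m\in[M]}\tilde x_{i,m}$, $i\in\cI$. The pseudo-codewords of all
codewords in all $M$-covers, $M\ge1$, form the set $\QH$.
\end{Definition}

\begin{Definition}
The \emph{fundamental polytope} of $\mH$ is
\[
  \PH\defeq\bigcap_{j\in\cJ}\conv(\cC_j).
\]
A \emph{vertex} of $\PH$ is a point of $\PH$ that is not the midpoint of two
distinct points of $\PH$.\footnote{Every zero-dimensional face is a vertex in
this sense: if a linear function attains its maximum over $\PH$ at the midpoint
of two points of $\PH$, then it does so at both points.}
\end{Definition}

With these definitions, the theorem reads as follows.

\begin{Proposition}[{Vontobel and Koetter~\cite[Prop.~10]{VK}}]
\label{prop:main}
For every binary parity-check matrix $\mH$,
\[
  \QH=\PH\cap\Q^n
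  \qquad\text{and}\qquad
  \PH=\overline{\QH},
\]
where the closure is taken in $\R^n$. Furthermore, every vertex of $\PH$
belongs to $\QH$.
\end{Proposition}

\begin{proof}
See Sec.~\ref{sec:proof:main}.
\end{proof}

\section{Rounding Points of the Fundamental Polytope}
\label{sec:rounding}

The first lemma says that the lists of Sec.~\ref{sec:example} are all that is
needed to build a cover. It is the combinatorial step of the earlier proofs
(cf.~\cite[Sec.~A.1]{VK} and~\cite[Th.~6.1]{Flanagan}), and we claim no novelty
for it.

\begin{Lemma}
\label{lem:lists}
A vector $\vnu\in\R^n$ is the pseudo-codeword of a codeword in some $M$-cover
if and only if, for every $j\in\cJ$, the vector $M\vnu$ is a sum of $M$ words
of $\cC_j$, repetitions being allowed.
\end{Lemma}

\begin{proof}
See Sec.~\ref{sec:proof:lists}.
\end{proof}

The second lemma takes the place of all the polyhedral arguments. It applies to
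every point of the polytope, whether rational or not.

\begin{Lemma}
\label{lem:round}
Let $\vomega\in\PH$ and let $q$ be a positive integer. There is a positive
multiple $M$ of $q$ such that the vector
$\vnu\defeq\frac1M\round{M\vomega}$ satisfies
\[
  \vnu\in\QH\qquad\text{and}\qquad 2\vomega-\vnu\in\PH.
\]
\end{Lemma}

\begin{proof}
See Sec.~\ref{sec:proof:round}.
\end{proof}

The three parts of Prop.~\ref{prop:main} can be read off from this lemma.
Rounding does not move $\vomega$ if $q$ clears its denominators. It moves
$\vomega$ very little if $q$ is large. And it cannot move a vertex, because the
opposite move also stays inside the polytope.

\begin{Example}
In Sec.~\ref{sec:example}, with $M=7$, the entries of $\vnu$, $\vomega$, and
$2\vomega-\vnu$ are about $0.571$, $0.586$, and $0.600$, respectively. All three
points lie in $\PH$, since the convex combinations displayed there are valid
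for every $w\in[0,\frac23]$.
\end{Example}

\section{The Relationship of the Rounding Argument to Earlier Proofs}
\label{sec:relation}

Once Lemma~\ref{lem:lists} is known, the usual way to reach
Prop.~\ref{prop:main} is through three further facts.
\begin{itemize}
\item \emph{A rational point of $\conv(\cC_j)$ has rational convex
  coefficients.} In~\cite{VK} this is derived from Carath\'eodory's theorem and
  Cramer's rule. The degree of the cover is then a common denominator of the
  coefficients.

\item \emph{The vertices of $\PH$ are rational.} In~\cite{VK} this rests on a
  description of $\conv(\cC_j)$ by integer inequalities, which is quoted from
  the literature, on the characterization of a vertex by $n$ independent tight
  inequalities, and on a second use of Cramer's rule.

\item \emph{The rational points of $\PH$ are dense in $\PH$.} This is implicit
  in~\cite{VK}. It follows from the previous fact and the theorem that a
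  bounded polyhedron is the convex hull of its vertices.
\end{itemize}

The shortest later argument that we know is Flanagan's~\cite[Th.~6.1]{Flanagan}
(see also~\cite[Th.~7.1]{FSBG}). It starts from local distributions that are
rational by definition, as does the theorem of Ruozzi and
Tatikonda~\cite[Th.~VII.2]{RT}. These results correspond to
Lemma~\ref{lem:lists}. To get Prop.~\ref{prop:main} from them one still has to
supply the three facts, for example from the theory of rational polyhedra
applied to the polytope of local distributions. The factor-graph version
in~\cite[Th.~25]{Vontobel} is obtained by extending the argument of~\cite{VK}.
Koetter, Li, Vontobel, and Walker~\cite[Th.~4.4]{KLVW} use an algorithm that
lifts paths to prove a different statement, about integer points of the
fundamental cone.

Our proof assumes none of the three facts, and each of them follows from the
rounding argument. It never needs to know the facets of a polytope, to select
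an independent set of points or inequalities, or to solve a linear system. Any
convex coefficients will do as a starting point. The one tool that it brings
in, Dirichlet's pigeonhole argument, takes a few lines and is given in full.

The price is a poor bound on the degree of the cover: the pigeonhole argument
gives only $M\le q\cdot2^{(n+1)L}$, where $L=\sum_j|\cC_j|$.
Prop.~\ref{prop:main} makes no claim about the degree. For the smallest degree
that realizes an LP pseudo-codeword, see~\cite{Axvig}.

\section{Conclusions}
\label{sec:conclusions}

We have derived the characterization of graph-cover pseudo-codewords from two
elementary observations. Binary sequences of equal length and weight are
rearrangements of each other, and rounding the terms of a sum rounds the sum
itself, provided that the total error is below one half.

Parity plays no role in the proof. It applies equally if $\cC_j$ is any set of
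binary words for which membership depends only on the positions in $\cI_j$. It
therefore also covers Tanner graphs with general subcodes at the check nodes, an
extension that is mentioned in~\cite{VK}.

\appendix

\section{Proofs}
\label{sec:proofs}

This appendix uses only the definitions above and~\eqref{eq:double}.

\subsection{Proof of Lemma~\ref{lem:lists}}
\label{sec:proof:lists}

Suppose that $\vnu$ is the pseudo-codeword of a codeword $(\tilde x_{i,m})$ in
an $M$-cover. Let $\pi_{j,i}$ be the identity for $i\notin\cI_j$, and let
$\mA_j$ be the binary $M\times n$ array with entries
\begin{equation}
  [\mA_j]_{m,i}=\tilde x_{i,\pi_{j,i}(m)}.
  \label{eq:array}
\end{equation}
The $M$ rows of $\mA_j$ lie in $\cC_j$ by~\eqref{eq:checks}. They add up to
$M\vnu$, because permuting a column does not change its sum.

Conversely, suppose that for every $j$ we are given $M$ words of $\cC_j$ with
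sum $M\vnu$, and stack them to form an array $\mA_j$. For each $i$, choose bits
$\tilde x_{i,1},\ldots,\tilde x_{i,M}$ of which exactly $M\nu_i$ are ones.
Column $i$ of $\mA_j$ also has exactly $M\nu_i$ ones, so some permutation
$\pi_{j,i}$ satisfies~\eqref{eq:array} for all $m$. The permutations with
$i\in\cI_j$ define an $M$-cover, and~\eqref{eq:checks} holds because the rows of
$\mA_j$ lie in $\cC_j$. Hence $(\tilde x_{i,m})$ is a codeword in this cover,
and its pseudo-codeword is $\vnu$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}
\label{sec:proof:round}

For every $j\in\cJ$ write
\[
  \vomega=\sum_{\vc\in\cC_j}\alpha_{j,\vc}\,\vc,
  \qquad \sum_{\vc\in\cC_j}\alpha_{j,\vc}=1,
  \qquad \alpha_{j,\vc}\ge0.
\]
Cut $[0,1)$ into $2^{n+1}$ half-open intervals of equal length. For each
$t\in\{0,q,2q,\ldots\}$ record, for all pairs $(j,\vc)$, the interval that
contains the fractional part of $t\alpha_{j,\vc}$. There are finitely many
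possible records, so two values $t<t'$ have the same one. Let $M\defeq t'-t$.
Then every $M\alpha_{j,\vc}$ is at distance less than $2^{-(n+1)}$ from an
integer. As $|\cC_j|\le2^n$, the integers
$a_{j,\vc}\defeq\round{M\alpha_{j,\vc}}$ satisfy
\[
  \sum_{\vc\in\cC_j}\bigl|a_{j,\vc}-M\alpha_{j,\vc}\bigr|<\frac12
  \qquad\text{for every }j\in\cJ.
\]
Thus the integer $\sum_{\vc}a_{j,\vc}$ differs from $M$ by less than $\frac12$.
Since $c_i\in\{0,1\}$, the integer $\sum_{\vc}a_{j,\vc}c_i$ likewise differs
from $M\omega_i$ by less than $\frac12$. Consequently, for every $j\in\cJ$,
\begin{equation}
  \sum_{\vc\in\cC_j}a_{j,\vc}=M
  \qquad\text{and}\qquad
  \sum_{\vc\in\cC_j}a_{j,\vc}\,\vc=\round{M\vomega}=M\vnu.
  \label{eq:exact}
\end{equation}

By~\eqref{eq:double} we have $0\le a_{j,\vc}\le2M\alpha_{j,\vc}$. The lower bound
and~\eqref{eq:exact} show that $M\vnu$ is a sum of $M$ words of $\cC_j$ for
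every $j$, so $\vnu\in\QH$ by Lemma~\ref{lem:lists}. The upper bound shows that
the coefficients in
\[
  2\vomega-\vnu
  =\sum_{\vc\in\cC_j}\Bigl(2\alpha_{j,\vc}-\frac{a_{j,\vc}}{M}\Bigr)\vc
\]
are non-negative, and they add up to $2-1=1$. Hence
$2\vomega-\vnu\in\conv(\cC_j)$ for every $j$. \qed

\subsection{Proof of Proposition~\ref{prop:main}}
\label{sec:proof:main}

By Lemma~\ref{lem:lists}, an element of $\QH$ is, for every $j$, the average of
finitely many words of $\cC_j$. So $\QH\subseteq\PH\cap\Q^n$. Convex hulls of
finite sets are closed, and therefore also $\overline{\QH}\subseteq\PH$.

Now let $\vomega\in\PH$, and let $\vnu\in\QH$ be given by
Lemma~\ref{lem:round}, with $q$ chosen as follows.
\begin{itemize}
\item If $\vomega$ is rational, take $q$ with $q\vomega\in\Z^n$. Then
  $M\vomega\in\Z^n$, so $\vomega=\vnu\in\QH$. This proves $\QH=\PH\cap\Q^n$.

\item For arbitrary $\vomega$, let $q\to\infty$. Since
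  $|\nu_i-\omega_i|\le\frac1{2M}\le\frac1{2q}$ for all $i$, we get
  $\vomega\in\overline{\QH}$. This proves $\PH=\overline{\QH}$.

\item If $\vomega$ is a vertex, take $q=1$. The points $\vnu$ and
  $2\vomega-\vnu$ lie in $\PH$ and have midpoint $\vomega$, so they coincide.
  Hence $\vomega=\vnu\in\QH$. \qed
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Gallager}
R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT
Press, 1963.

\bibitem{Tanner}
R.~M. Tanner, ``A recursive approach to low complexity codes,'' \emph{IEEE
Trans. Inform. Theory}, vol.~27, pp.~533--547, 1981.

\bibitem{Wiberg}
N.~Wiberg, \emph{Codes and Decoding on General Graphs}. PhD thesis, Link\"oping
University, 1996.

\bibitem{KV03}
R.~Koetter and P.~O. Vontobel, ``Graph covers and iterative decoding of
finite-length codes,'' in \emph{Proc. 3rd Intern. Symp. on Turbo Codes and
Related Topics}, Brest, France, 2003.

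\bibitem{VK}
P.~O. Vontobel and R.~Koetter, ``Graph-cover decoding and finite-length
analysis of message-passing iterative decoding of LDPC codes,''
arXiv:cs/0512078, 2005.

\bibitem{FWK}
J.~Feldman, M.~J. Wainwright, and D.~R. Karger, ``Using linear programming to
decode binary linear codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~51,
no.~3, pp.~954--972, 2005.

\bibitem{KLVW}
R.~Koetter, W.-C.~W. Li, P.~O. Vontobel, and J.~L. Walker, ``Characterizations
of pseudo-codewords of (low-density) parity-check codes,'' \emph{Adv. Math.},
vol.~213, pp.~205--229, 2007. Numbering as in arXiv:cs/0508049.

\bibitem{FSBG}
M.~F. Flanagan, V.~Skachek, E.~Byrne, and M.~Greferath, ``Linear-programming
decoding of nonbinary linear codes,'' arXiv:0804.4384, 2008.

\bibitem{Flanagan}
M.~F. Flanagan, ``Linear-programming receivers,'' arXiv:0807.0564, 2008.

\bibitem{RT}
N.~Ruozzi and S.~Tatikonda, ``Message-passing algorithms: reparameterizations
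and splittings,'' arXiv:1002.3239, 2010.

\bibitem{Vontobel}
P.~O. Vontobel, ``Counting in graph covers: a combinatorial characterization of
the Bethe entropy function,'' arXiv:1012.0065, 2010.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers},
5th~ed. Oxford: Oxford University Press, 1979.

\bibitem{FT}
A.~Frank and \'E.~Tardos, ``An application of simultaneous Diophantine
approximation in combinatorial optimization,'' \emph{Combinatorica}, vol.~7,
pp.~49--65, 1987.

\bibitem{Axvig}
N.~Axvig, D.~Dreher, K.~Morrison, E.~Psota, L.~C. P\'erez, and J.~L. Walker,
``Analysis of connections between pseudocodewords,'' \emph{IEEE Trans. Inform.
Theory}, vol.~55, no.~9, 2009.

\end{thebibliography}

\end{document}
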